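# Asymptotically sufficient statistics for growing parameter dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far $n$ i.i.d. observations from a smooth $p$-dimensional model can be reduced without loss of information in Le Cam's sense. The maximum likelihood estimator together with the log-likelihood derivatives of orders $2,\dots,k$ is sufficient up to a total variation error of order $(p^{k+1}/n^k)^{1/2}$ for $p\gtrsim\log n$, and this order is sharp. In particular, the critical dimension for the estimator alone is $\sqrt n$. No other summary is shorter by more than a constant factor. If $p=\lfloor n^\nu\rfloor$ with $(k-1)/k<\nu<k/(k+1)$, then the shortest asymptotically sufficient statistic has, in the worst case over smooth models, a length of exact order $p^k\log n$ bits.

*AMS Subject Classification:* Primary 62B05. Secondary 62B15, 62F12.

## 1 Introduction

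Fisher (1925) argued that the maximum likelihood estimator (MLE) contains nearly all the information in a large sample, and that the rest can be recovered from successive derivatives of the log-likelihood. Wald (1943) and Le Cam (1956) proved the first claim in total variation. The second was made precise by Michel (1978) and Suzuki (1978, 1980). Matsuda (1984) showed that derivatives up to order $k$ leave an error $O(n^{-k/2})$. Hayashi and Tan (2018) found the amount of memory needed: an asymptotically sufficient statistic can be stored in $(p/2+o(1))\log_2 n$ bits, and no fewer.

These results keep the dimension $p$ fixed. The same reductions are used in large models, for data compression (Alsing and Wandelt, 2018), Bayesian computation (Huggins et al., 2017), and conditional resampling (Barber and Janson, 2022). To our knowledge, two basic questions have remained open. Up to which dimension is Fisher's reduction valid? How much has to be stored once it fails?

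This paper answers both. Over a class of uniformly smooth models the answer is as follows, with $p$ a power of $n$.

| Dimension | Asymptotically sufficient statistic | Order of the minimal length |
|---|---|---|
| $p\ll n^{1/2}$ | the MLE | $p\log n$ |
| $n^{1/2}\ll p\ll n^{2/3}$ | the MLE and the observed information | $p^2\log n$ |
| $n^{(k-1)/k}\ll p\ll n^{k/(k+1)}$ | the MLE and derivatives up to order $k$ | $p^k\log n$ |

The lower bounds apply to arbitrary randomized statistics. A statistic that is too short has deficiency tending to one.

We now describe the framework. Let $X=(X_1,\dots,X_n)$ be i.i.d. from $P_\theta$ on a standard Borel space, with $n\ge2$. The parameter set $\Theta$ is the closed unit ball of $\mathbb R^p$. The family has densities $e^{\ell(x,t)}$ for $t$ in a neighborhood of $\Theta'=2\Theta$. Write $\ell_i(t)=\ell(X_i,t)$ and $L=\sum_i\ell_i$. Let $\hat\theta$ be a measurable maximizer of $L$ on $\Theta'$. Fisher's statistics are
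$$
T_1=\hat\theta,\qquad T_k=\big(\hat\theta,\nabla^2L(\hat\theta),\dots,\nabla^kL(\hat\theta)\big).
$$

Put $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. Following Le Cam (1974), we measure the loss in a statistic $S$ in two ways. Its *deficiency* is
$$
\delta(S)=\inf_{\mathsf K}\sup_{\theta\in\Theta}\mathrm{TV}\big(\mathsf KP^S_\theta,\,P_\theta^n\big),
$$
where $P_\theta^S$ is the law of $S$, and the Markov kernel $\mathsf K$ produces a sample from $S$. Its *insufficiency* is
$$
\eta(S)=\inf_{(Q_\theta)}\sup_{\theta\in\Theta}\mathrm{TV}(Q_\theta,P_\theta^n),
$$
where $(Q_\theta)$ runs over dominated families for which $S$ is sufficient. Taking for $\mathsf K$ the conditional law under $Q_\theta$ gives $\delta\le2\eta$. We bound $\eta$ from above and $\delta$ from below. A statistic has *length* $b$ if it takes at most $2^b$ values.

The upper bound rests on the following observation. The Taylor remainder of $L(\theta)$ around $\hat\theta$ need not be small. It is enough that, after subtracting a function of $(\theta,\hat\theta)$, it is nearly constant. Uniform bounds on the derivatives of $L$ and a leave-one-out argument show that its fluctuation is smaller than its uniform bound by a factor $\sqrt p$. For the lower bounds we construct confidence sets whose coverage cannot be reproduced from the reduced data.

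Section 2 lists the conditions, states the results, and compares them with earlier bounds. Section 3 contains the proofs. The Appendix collects an entropy bound and some Gaussian facts.

## 2 Main results

We write $|\cdot|$ for the Euclidean norm of a vector or tensor. The symbol $\|A\|$ denotes the norm of $A$ as a multilinear form, and $A[u^j]=A[u,\dots,u]$. For symmetric $A$ one has $\|A\|=\sup_{|u|=1}|A[u^j]|$. Set
$$
\bar p=p+\log n,\qquad \varepsilon_k=\Big(\frac{\bar p^{\,k+1}}{n^k}\Big)^{1/2},\qquad \kappa_m=\Big(\frac{p^m}{n^{m-1}}\Big)^{1/2}.
$$
Unless stated otherwise, positive constants $c,C$ depend only on $k$, $m$ and the constant $K$ below.

### 2.1 Conditions

The first condition is identifiability.

**$(\mathcal L)$** *For all $\theta\in\Theta$ and $t\in\Theta'$, $\ \mathrm{KL}(P_\theta,P_t)\ge|t-\theta|^2/K$.*

The second is smoothness along each direction.

**$(\mathcal D_k)$** *The function $\ell(x,\cdot)$ is of class $C^{k+3}$. For $1\le j\le k+3$, $\theta\in\Theta$, $t\in\Theta'$ and $|u|=1$,*
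$$
\mathbb E_\theta\exp\big\{(\nabla^j\ell_1(t)[u^j])^2/K^2\big\}\le2 .
$$

Let $\mathcal M_k(K)$ be the class of models satisfying both conditions.

**Remark 2.1.** The class contains the nonlinear Gaussian models $P_t=\mathcal N(\mu(t),I)$, in any observation dimension, for which $\mu$ is bi-Lipschitz and has bounded directional derivatives up to order $k+3$. The conditions enter only through $(\mathcal L)$ and Proposition 3.1. This allows heavier tails in the regression models of Section 2.4.

The lower bounds use one explicit family. Fix $m\ge2$ and let $q=\lfloor p/m\rfloor$. Split the first $N=mq$ coordinates of $t$ into blocks $t_1,\dots,t_m\in\mathbb R^q$. The *tensor model of order $m$* is
$$
P_t=\mathcal N\big((t,t^\otimes),I\big),\qquad t^\otimes=t_1\otimes\dots\otimes t_m .
$$
It combines a Gaussian shift with the spiked tensor model of Richard and Montanari (2014). By Remark 2.1, it belongs to $\mathcal M_k(K_m)$ for every $k$, with $K_m$ depending only on $m$.

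### 2.2 Sufficiency of the MLE and the likelihood derivatives

**Theorem 2.1.** *Assume $(\mathcal L)$ and $(\mathcal D_k)$. For all $n$ and $p$,*
$$
\eta(T_k)\le C\varepsilon_k .
$$
*The same bound holds for a rounded version of $T_k$ of length at most $Cp^k\log n$.*

The next result shows that this rate is sharp.

**Theorem 2.2.** *Consider the tensor model of order $k+1$. If $C\log n\le p\le cn$, then*
$$
\delta(T_k)\ge c\min(1,\varepsilon_k).
$$
*If $p=o(n)$ and $p^{k+1}/n^k\to\infty$, then $\delta(T_k)\to1$.*

Thus, for $K$ large and $p\le cn$, the statistic $T_k$ is asymptotically sufficient uniformly over $\mathcal M_k(K)$ if and only if $p=o(n^{k/(k+1)})$.

**Remark 2.2.** The proof gives the family $(Q_\theta)$ explicitly. Draw copies of the sample from its conditional law given $T_k$. Under $Q_\theta$ they are exchangeable with the data. Any goodness-of-fit test calibrated on these copies therefore exceeds its nominal level by at most $C\varepsilon_k$.

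### 2.3 The length of an asymptotically sufficient statistic

Theorem 2.2 does not exclude a better summary than Fisher's. The following theorem does.

**Theorem 2.3.** *Consider the tensor model of order $m\ge2$, with $p\le n$ and $\kappa_m\to\infty$. Every sequence of possibly randomized statistics $S$ of length at most $c\,p^m\log\kappa_m$ satisfies $\delta(S)\to1$.*

**Corollary 2.4.** *Fix $k\ge1$, $\delta_0\in(0,1)$ and $K\ge K_0(k)$. Let $p=\lfloor n^\nu\rfloor$ with $(k-1)/k<\nu<k/(k+1)$. Let $b_n$ be the least length such that every model in $\mathcal M_k(K)$ has a statistic of that length with deficiency at most $\delta_0$. Then, for large $n$,*
$$
c\,p^k\log n\le b_n\le C\,p^k\log n ,
$$
*where $c$ may also depend on $\nu$.*

**Remark 2.3.** The corollary concerns the worst case over the class. Particular models, such as full exponential families, admit shorter summaries. Requiring more derivatives does not change the result, because the tensor model has a polynomial log-likelihood. We do not determine the constants, or the order of $b_n$ at the boundary exponents.

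**Remark 2.4.** For fixed $p$, Hayashi and Tan (2018) found the same leading length whether the encoder sees the sample or the parameter itself. This equality fails for $\nu>1/2$, since an encoder that sees $\theta$ can round it to $O(p\log n)$ bits.

### 2.4 Critical dimension. Examples

The threshold $\sqrt n$ already appears in standard regression models. Let $X_i=(x_i,y_i)$ with $x_i\sim\mathcal N(0,I_p)$. In linear regression we take standard normal errors.

**Theorem 2.5.** *In linear, logistic and probit regression, $\eta(\hat\theta)\le C\bar p/\sqrt n$. The same bound holds after rounding $\hat\theta$ to $Cp\log n$ bits. In linear regression with $p^2/n\to\infty$ and $p/n\to0$, one has $\delta(\hat\theta)\to1$, and $\delta(S)\to1$ for every sequence of statistics of length $o(p^2)$.*

A uniform quadratic approximation of the log-likelihood has an error of order $(p^3/n)^{1/2}$; see Spokoiny (2013). The bound of Barber and Janson (2022) for a perturbed MLE involves the largest fluctuation of the Hessian, multiplied by the squared estimation error. This product is again of order $(p^3/n)^{1/2}$ in a general model of our class. Theorem 2.1 gives $(p^2/n)^{1/2}$ and needs no perturbation.

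Katsevich (2025) obtained Bernstein–von Mises theorems under $p^2/n\to0$. These describe the posterior for a regular prior. Sufficiency requires a single reconstruction that works for every $\theta$, and hence for every prior.

## 3 Auxiliary results and proofs

In Sections 3.1–3.3 put $r=(\bar p/n)^{1/2}$, so that $\varepsilon_k=\sqrt n\,r^{k+1}$. We may assume that $\varepsilon_k$, and hence $r$, is below a small constant. Otherwise Theorem 2.1 is trivial.

### 3.1 Uniform bounds for the derivatives of the log-likelihood

Write $M_j(\theta)=\mathbb E_\theta\nabla^j\ell_1(\theta)$.

**Proposition 3.1.** *The map $M_{k+1}$ is bounded by $C$ and $C$-Lipschitz on $\Theta$, and $-M_2(\theta)\ge 2I/K$. For each $\theta\in\Theta$ there is an event $\Omega_\theta$, with $P^n_\theta(\Omega_\theta^c)\le e^{-(k+2)\bar p}$, on which the following hold for all $t\in\Theta'$ and $|u|=1$:*
$$
|\nabla L(t)-\mathbb E_\theta\nabla L(t)|\le Cnr, \tag{3.1}
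$$
$$
\|\nabla^jL(\theta)-nM_j(\theta)\|\le Cnr,\qquad \|\nabla^{j+1}L(t)\|\le Cn\qquad(2\le j\le k+1), \tag{3.2}
$$
$$
\sum_i\big(\nabla^j\ell_i(t)[u^j]\big)^2\le Cn\qquad(1\le j\le k+1). \tag{3.3}
$$

*Proof.* For $j\le k+2$ let $f_{t,u}=\nabla^j\ell(\cdot,t)[u^j]$, where $t\in\Theta'$ and $|u|\le1$. By $(\mathcal D_k)$ and polarization, the map $(t,u)\mapsto f_{t,u}$ is $C$-Lipschitz in the sub-Gaussian norm. Apply Lemma A.1 with $x=C\bar p$. This gives (3.1), the first part of (3.2), and (3.3) for all $j\le k+2$. The second part of (3.2) follows by the Cauchy–Schwarz inequality.

The function $t\mapsto\mathrm{KL}(P_\theta,P_t)$ has bounded Hessian and a minimum at $\theta$. So $(\mathcal L)$ gives the bound on $M_2$, and the Hellinger distance between $P_\theta$ and $P_{\theta'}$ is at most $C|\theta-\theta'|$. For $j=k+1$ write
$$
(M_j(\theta)-M_j(\theta'))[u^j]=\mathbb E_\theta(f_{\theta,u}-f_{\theta',u})+(\mathbb E_\theta-\mathbb E_{\theta'})f_{\theta',u}.
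$$
Both terms are $O(|\theta-\theta'|)$. For the second, use the Hellinger bound and the bounded second moments. $\square$

Below, $M(t)$ denotes $M_{k+1}$ evaluated at the projection of $t$ onto $\Theta$.

### 3.2 Stability of the Taylor remainder

Fix $\theta\in\Theta$ and define
$$
R_i(t)=\ell_i(\theta)-\sum_{j=0}^k\frac{\nabla^j\ell_i(t)[(\theta-t)^j]}{j!},\qquad
Z(t)=\sum_iR_i(t)-\frac{nM(\theta)[(\theta-t)^{k+1}]}{(k+1)!}.
$$
Let $\hat\theta_i$ maximize $L-\ell_i$ on $\Theta'$, chosen as a function of the other observations. Put $Z_0=Z(\hat\theta)$ and $Z_i=Z(\hat\theta_i)-R_i(\hat\theta_i)$. Then $Z_i$ does not depend on $X_i$.

**Proposition 3.2.** *There is $\rho=Cr$ such that, on $\Omega_\theta$,*
$$
|\hat\theta-\theta|\le\rho,\qquad \sum_{i=1}^n(Z_0-Z_i)^2\le C\varepsilon_k^2 .
$$

*Proof.* By (3.3), $\|\nabla^j\ell_i\|\le C\sqrt n\le Cnr$ on $\Theta'$ for $1\le j\le k+1$. By $(\mathcal L)$ and (3.1),
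$$
L(t)-L(\theta)\le-n|t-\theta|^2/K+Cnr|t-\theta|,
$$
and the same bound holds for $L-\ell_i$. Hence $\hat\theta$ and all $\hat\theta_i$ lie in the ball $B$ of radius $\rho=Cr$ about $\theta$. This ball is interior to $\Theta'$. By (3.2), $-\nabla^2L\ge nI/K$ on $B$.

Let $h_i=\hat\theta_i-\hat\theta$. Since $\nabla L(\hat\theta)=0$ and $\nabla L(\hat\theta_i)=\nabla\ell_i(\hat\theta_i)$, strong concavity gives $|h_i|\le C/\sqrt n$. Expanding the second identity around $\hat\theta$ gives
$$
\nabla^2L(\hat\theta)h_i=\nabla\ell_i(\hat\theta)+O\big(n|h_i|^2+\sqrt n\,|h_i|\big)=\nabla\ell_i(\hat\theta)+O(1).
$$
Now (3.3) with $j=1$ yields, for every vector $v$,
$$
\sum_i(v\cdot h_i)^2\le\frac{C|v|^2}{n},\qquad\text{and therefore}\qquad \sum_i|h_i|^2\le Cr^2,\quad \sum_i|h_i|^4\le\frac{Cr^2}n. \tag{3.4}
$$

When $R_i$ is differentiated, the sum telescopes:
$$
\nabla R_i(t)=-\frac{\nabla^{k+1}\ell_i(t)[(\theta-t)^k,\cdot]}{k!},\qquad
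\nabla Z(t)=-\frac{(\nabla^{k+1}L(t)-nM(\theta))[(\theta-t)^k,\cdot]}{k!}.
$$
By (3.2), $\|\nabla^{k+1}L(t)-nM(\theta)\|\le Cnr$ on $B$. Thus, on $B$,
$$
|\nabla Z|\le Cnr^{k+1},\qquad\|\nabla^2Z\|\le Cnr^k,\qquad|\nabla R_i|\le C\sqrt n\,r^k .
$$
The integral form of the remainder and (3.3) give $\sum_iR_i(\hat\theta)^2\le Cnr^{2k+2}$. Finally,
$$
|Z_0-Z_i|\le|\nabla Z(\hat\theta)\cdot h_i|+Cnr^k|h_i|^2+|R_i(\hat\theta)|+C\sqrt n\,r^k|h_i| .
$$
By (3.4), the squares of each of the four terms sum to at most $Cnr^{2k+2}=C\varepsilon_k^2$. $\square$

### 3.3 Proof of Theorem 2.1

Define the events
$$
F=\big\{\|\nabla^{k+1}L(t)-nM(\hat\theta)\|\le C_1nr\ \text{ for all }t\in\Theta'\text{ with }|t-\hat\theta|\le3\rho\big\}
$$
and $F_\theta=F\cap\{|\hat\theta-\theta|\le3\rho\}$. The event $F$ does not involve $\theta$. For $C_1$ large, Propositions 3.1 and 3.2 give $\Omega_\theta\subset F_\theta$.

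On $F_\theta$ we have $\nabla L(\hat\theta)=0$. Taylor's formula and the Lipschitz property of $M$ also give
$$
|Z_0|\le a:=Cnr^{k+2}=C\bar p\,r^k\le\bar p/4 .
$$

For $0\le i\le n$, clip $Z_i$ to $[-a,a]$, change its sign, and call the exponential $U_i$. Write $U=U_0$. Since $U_i$ does not depend on $X_i$, the Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1) gives
$$
\operatorname{Var}U\le\sum_{i=1}^n\mathbb E(U-U_i)^2 .
$$
Applying a variance inequality to an exponential is a device of Aida and Stroock (1994). On $\Omega_\theta$, Proposition 3.2 gives $\sum_i(U-U_i)^2\le C\varepsilon_k^2U^2$. The complement contributes at most
$$
ne^{2a}e^{-(k+2)\bar p}\le ne^{4a-(k+2)\bar p}\,\mathbb EU^2\le n^{-k}\,\mathbb EU^2\le\varepsilon_k^2\,\mathbb EU^2 .
$$
Hence $\operatorname{Var}U\le C\varepsilon_k^2\,\mathbb EU^2$. As $\varepsilon_k$ is small, this implies $\operatorname{Var}U\le C\varepsilon_k^2(\mathbb EU)^2$.

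The measure $(U/\mathbb EU)P_\theta^n$ is therefore within $C\varepsilon_k$ of $P_\theta^n$. This remains true after conditioning it on any event that contains $\Omega_\theta$. Let $Q_\theta$ be the result of conditioning on $F_\theta$. Its density is proportional to
$$
\big(\mathbf 1_Fe^{L(\hat\theta)}\big)\cdot\mathbf 1\{|\hat\theta-\theta|\le3\rho\}\,e^{\varphi_\theta(T_k)}, \tag{3.5}
$$
where
$$
\varphi_\theta(T_k)=\sum_{j=2}^k\frac{\nabla^jL(\hat\theta)[(\theta-\hat\theta)^j]}{j!}+\frac{nM(\theta)[(\theta-\hat\theta)^{k+1}]}{(k+1)!}.
$$
By the factorization criterion, $T_k$ is sufficient for $(Q_\theta)$. This proves the first claim.

On $\Omega_\theta$, all tensors in $T_k$ have norm at most $Cn$ by (3.3). If this bound fails, set $\bar T=*$. Otherwise round every coordinate of $T_k$ to a multiple of $n^{-C_2}$, and denote the rounded MLE by $\bar t$. As $p\le n$, the statistic $\bar T$ has length at most $Cp^k\log n$. For $C_2$ large, rounding changes $\varphi_\theta$ by at most $n^{-k}$ and $\hat\theta$ by at most $\rho$.

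Replace the second factor of (3.5) by $\mathbf 1\{\bar T\ne*,\ |\bar t-\theta|\le2\rho\}e^{\varphi_\theta(\bar T)}$. The new support lies between $\Omega_\theta$ and $F_\theta$, and on it the unnormalized density changes by a factor $1+O(n^{-k})$. The resulting family is within $C\varepsilon_k$ of $(P_\theta^n)$, and $\bar T$ is sufficient for it. $\square$

### 3.4 A local prior for the tensor model

Give $\theta$ a prior, and let $\mathcal C(X)$ be a confidence set. Let $X'$ be the sample produced from $S$ by a kernel $\mathsf K$. The definition of deficiency gives
$$
\delta(S)\ge\mathbb P\big(\theta\in\mathcal C(X)\big)-\sup_{\mathsf K}\mathbb P\big(\theta\in\mathcal C(X')\big)-\mathbb P(\theta\notin\Theta). \tag{3.6}
$$

In the tensor model the sample splits into independent ancillary residuals and the sufficient pair
$$
Y=\theta+n^{-1/2}\xi,\qquad W=\sqrt n\,\theta^\otimes+G,
$$
where $\xi$ and $G$ are independent and standard Gaussian.

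Let $p\le n$ and $0<\tau\le1/2$. Take the prior $\mathcal N(0,\tau^2I_N/n)$ on $\mathbb R^N\subset\mathbb R^p$. Then $\mathbb P(\theta\notin\Theta)\le e^{-cn}$. With $\bar\theta(Y)=\mathbb E(\theta\mid Y)$, we have
$$
\theta=\bar\theta(Y)+\sigma u,\qquad\sigma^2=\frac{\tau^2}{n(1+\tau^2)}.
$$
Here $u$ is independent of $Y$ and has the standard normal law $\gamma$ on $\mathbb R^N$. Put
$$
\Delta=\sqrt n\,(\sigma^2q)^{m/2}\asymp\tau^m\kappa_m,\qquad \psi_W(v)=q^{-m/2}\langle W,v^\otimes\rangle,\qquad s^2=q^{-m}|u^\otimes|^2 .
$$

We use two more laws with the same distribution of $(\theta,Y)$. Under $\mathbb P_1$ we set $W=\sqrt n\,\sigma^mu^\otimes+G$, and under $\mathbb P_0$ we set $W=G$. Since $\mathbb E(\theta^\otimes\mid u)=\sigma^mu^\otimes$,
$$
n\,\mathbb E|\theta^\otimes-\sigma^mu^\otimes|^2=\Delta^2\big((1+\tau^2)^m-1\big).
$$
Consequently,
$$
\mathrm{TV}(\mathbb P,\mathbb P_1)\le C\tau\Delta,\qquad
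\Lambda:=\frac{d\mathbb P_1}{d\mathbb P_0}=\exp\big\{\Delta\psi_W(u)-\Delta^2s^2/2\big\}. \tag{3.7}
$$

A net argument gives $\|G\|\le C_0\sqrt q$ with probability at least $1-e^{-q}$. Call $W$ *regular* if $\|W\|\le(C_0+1)\sqrt q$. By multilinearity, every regular $W$ satisfies
$$
\|\nabla^2\psi_W(v)\|\le C/\sqrt q\qquad\text{for }|v|^2\le2N. \tag{3.8}
$$

### 3.5 Proof of Theorem 2.2

Let $m=k+1$ and $r_0=(p/n)^{1/2}$. We first show that $T_k$ hardly detects the signal in $W$.

**Proposition 3.3.** *If $r_0\le c$ and $\Delta\le c\sqrt q$, then the laws of $(\theta,Y,T_k)$ under $\mathbb P$ and $\mathbb P_0$ are within $C(\tau+r_0)\Delta+Ce^{-c\tau^2q}$ in total variation.*

*Proof.* Outside an event of probability $Ce^{-c\tau^2q}$, we have $|Y|\le2r_0$ and, for every block $j$,
$$
|Y_j|\ge cr_0,\qquad|\theta_j|\le C\tau r_0,\qquad|\theta_j\cdot Y_j|\le C\tau^2r_0^2 .
$$
Fix such a pair $(\theta,Y)$. Up to a constant,
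$$
L(t)/n=Y\cdot t-|t|^2/2+n^{-1/2}\langle W,t^\otimes\rangle-|t^\otimes|^2/2 .
$$
For regular $W$ this is at most $2r_0|t|-|t|^2/4$ on $\Theta'$, so $|\hat\theta|\le8r_0$. On the ball $|t|\le8r_0$ the Hessian is $-I+O(r_0)$. Hence $\hat\theta$ is the only critical point in that ball. The score equation shows that $\hat\theta$ lies in the ball $B_Y=\{|t-Y|\le Cr_0^2\}$. Together with strong concavity, it also shows that $\hat\theta$ is a $(Cr_0/\sqrt n)$-Lipschitz function of regular $W$ in the Euclidean norm.

For $t\in B_Y$, let $\Pi_t$ be the projection onto $t_1^\perp\otimes\dots\otimes t_m^\perp$, and put $e(t)=\sqrt n\,(I-\Pi_t)\theta^\otimes$. We have $|t_j|\ge cr_0$ and $|\theta_j\cdot t_j|/|t_j|\le C(\tau+r_0)\tau r_0$. Since $\Delta\asymp\sqrt n(\tau r_0)^m$, it follows that
$$
|e(t)|\le C(\tau+r_0)\Delta,\qquad\operatorname{Lip}(e)\le C\Delta/r_0 .
$$

If $\|G\|\le C_0\sqrt q$, then $W=\sqrt n\,\theta^\otimes+G$ is regular. On this set let $t(G)=\hat\theta(Y,W)$. Extend $t(\cdot)$ to all $G$ by Kirszbraun's theorem and project the extension onto $B_Y$. Neither step increases the Lipschitz constant.

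The map $E(G)=e(t(G))$ is $(C\Delta/\sqrt n)$-Lipschitz. Its derivative has rank at most $p$, and so has Hilbert–Schmidt norm at most $C\Delta r_0$. By Lemma B.2, the law of $\tilde W=G+E(G)$ is within $C(\tau+r_0)\Delta$ of the standard normal law.

It remains to compare the statistics when $\|G\|\le C_0\sqrt q$. Then $\tilde W$ is regular and $W-\tilde W=\sqrt n\,\Pi_t\theta^\otimes$ with $t=t(G)$. The polynomial $v\mapsto\langle\Pi_t\theta^\otimes,v^\otimes\rangle$ is a product of $m$ linear forms, each vanishing at $v=t$. The log-likelihoods for $W$ and $\tilde W$ therefore have the same derivatives at $t$ up to order $m-1=k$. In particular, $t$ is also the MLE for $\tilde W$. Thus $T_k(Y,W)=T_k(Y,\tilde W)$, which proves the claim. $\square$

Next we build confidence sets that use $W$ and whose coverage under $\mathbb P_0$ cannot be raised by moving their center.

**Proposition 3.4.** *Fix $\alpha\in(0,1)$. For large $q$ there are sets $D(W)\subset\mathbb R^N$, not depending on $\Delta$, with the following properties. The constants $\beta_0,c_0,\Delta_0>0$ depend only on $m$.*

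1. *$\gamma(D(W)+w)\le\alpha$ for all $W$ and $w$.*
2. *For fixed $\Delta$, $\ \mathbb P_1(u\in D(W))\to\Phi(\Phi^{-1}(\alpha)+\beta_0\Delta)$ as $q\to\infty$.*
3. *If $\alpha=1/2$ and $q$ is large, then $\mathbb P_1(u\in D(W))\ge1/2+c_0\Delta$ for all $\Delta\le\Delta_0$.*

*Proof.* Let $\chi(v)=(|v|^2-N)/\sqrt{2N}$. By (3.8), there is $\beta>0$ such that $\chi-\beta\psi_W$ is convex on $|v|^2\le2N$ for every regular $W$. For regular $W$ set
$$
D(W)=\{v:\ |v|^2\le2N,\ \chi(v)-\beta\psi_W(v)\le z(W)\},
$$
where $z(W)$ is chosen so that $\gamma(D(W))=\alpha$. For other $W$ set $D(W)=D(0)$. These sets are convex and invariant under sign changes of an even number of blocks. That group fixes only the origin, so Lemma B.1 gives the first property.

Work under $\mathbb P_0$, and let $u'$ be an independent copy of $u$. Given $(u,u')$, the pair $(\psi_W(u),\psi_W(u'))$ is centered Gaussian, and its covariance tends to $I_2$ in probability. Hence $(\chi(u),\psi_W(u),\chi(u'),\psi_W(u'))$ converges in law to $\mathcal N(0,I_4)$.

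A second moment calculation now shows that the conditional distribution function of $\chi(u)-\beta\psi_W(u)$ given $W$ converges in probability to that of $\mathcal N(0,1+\beta^2)$. So $z(W)\to\Phi^{-1}(\alpha)\sqrt{1+\beta^2}$ in probability. For fixed $\Delta$, the variables $\Lambda$ converge in law to a variable of mean one, and so are uniformly integrable. Passing to the limit in $\mathbb E_0[\Lambda\mathbf 1\{u\in D(W)\}]$ gives the second property, with $\beta_0=\beta/\sqrt{1+\beta^2}$.

For standard normal $\zeta$ and all $x\ge0$, we have $\mathbb E|e^{x\zeta-x^2/2}-1-x\zeta|\le3x^2$. Conditioning on $u$ and using $\mathbb Es^2=1$, we get
$$
\mathbb P_1(u\in D(W))\ge\alpha+\Delta\,\mathbb E_0\big[\psi_W(u)\mathbf 1\{u\in D(W)\}\big]-3\Delta^2 .
$$
Since $\mathbb E_0\psi_W(u)^2=1$, we may pass to the limit in the expectation. For $\alpha=1/2$ the limit is $\beta_0/\sqrt{2\pi}>0$. This gives the third property. $\square$

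Now take $\mathcal C(X)=\bar\theta(Y)+\sigma D(W)$. Under $\mathbb P_0$, the vector $u$ is independent of $Y$ and of any reconstruction $X'$ from $T_k$, jointly. By the first property, $\mathcal C(X')$ has $\mathbb P_0$-coverage at most $\alpha$. Combining (3.6), (3.7) and Proposition 3.3 gives
$$
\delta(T_k)\ge\mathbb P_1(u\in D(W))-\alpha-C(\tau+r_0)\Delta-Ce^{-c\tau^2q}. \tag{3.9}
$$
Note also that $\tau^2q\ge n\sigma^2q=n^{1-1/m}\Delta^{2/m}$.

For the first claim of the theorem take $\alpha=1/2$. Choose a constant $\tau_0$, and the bound on $p/n$, so that $C(\tau_0+r_0)\le c_0/2$. Let $\tau$ be the largest number in $(0,\tau_0]$ with $\Delta\le\Delta_0$. Then $\Delta\asymp\min(1,\varepsilon_k)$ and $\tau^2q\ge c\min(p,\sqrt n)$. For $C\log n\le p\le cn$, the last term of (3.9) is at most $c_0\Delta/4$. Hence $\delta(T_k)\ge c_0\Delta/4$.

For the second claim fix $\alpha$ and $\Delta$. As $\kappa_m\to\infty$, the corresponding $\tau$ tends to zero, and (3.9) gives
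$$
\liminf\delta(T_k)\ge\Phi(\Phi^{-1}(\alpha)+\beta_0\Delta)-\alpha .
$$
Let $\Delta\to\infty$ and then $\alpha\to0$. $\square$

### 3.6 Proofs of Theorem 2.3 and Corollary 2.4

Choose $\tau$ so that $\Delta=\kappa_m^{1/(8m)}$. Since $\tau^m\asymp\Delta/\kappa_m$ and $\kappa_m^2\le p$,
$$
\Delta\to\infty,\qquad\tau\Delta\to0,\qquad\Delta\le p^{1/32}.
$$
By (3.7) we may work under $\mathbb P_1$.

Call $W$ *admissible* if it is regular and $\big|q^{-m}|W|^2-1\big|\le\Delta^{-2}$. For admissible $W$ let
$$
\mathcal C(X)=\bar\theta(Y)+\sigma\big\{v:\ |v|^2\le N+\sqrt{\Delta q},\ \ \psi_W(v)\ge\Delta-\sqrt\Delta\big\},
$$
and otherwise let $\mathcal C(X)$ be empty.

Under $\mathbb P_1$, the conditional law of $\psi_W(u)$ given $u$ is $\mathcal N(\Delta s^2,s^2)$, and $s^2=1+O_P(q^{-1/2})$. With probability tending to one, therefore, $W$ is admissible, $\theta\in\mathcal C(X)$, and
$$
\big||u|^2-N\big|\le\sqrt{\Delta q},\qquad s^2\ge1-\Delta^{-2},\qquad\Lambda\le e^{\Delta^2}. \tag{3.10}
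$$
Call an event *negligible* if its $\mathbb P_0$-probability is at most $Ce^{-c\sqrt q}$. By the last bound in (3.10), negligible events have vanishing $\mathbb P_1$-probability. One example is the event that $|u_j|^2>2q$ for some block $j$.

Let $(Y',W')$ be the pair computed from the reconstruction $X'$. Collect the ancillary residuals and all randomizations in an independent variable $V$. Then $(Y',W')$ is a function of $(Y,W,V)$. For fixed $V$ it takes at most $2^b$ values, where $b$ is the length of $S$. Under $\mathbb P_0$, the vector $u$ is independent of $(Y,W,V)$.

We show that $\mathbb P_1(\theta\in\mathcal C(X'))\to0$, uniformly in the kernel. We may restrict to the event that (3.10) holds and both $W$ and $W'$ are admissible.

*Step 1: $W'$ is not too close to $W$.* This is the sphere-covering argument of rate-distortion theory. Let $\varrho=q^{-m}\langle W,W'\rangle$. If $\varrho>1-\Delta^{-1/4}$, then $|W-W'|^2\le4\Delta^{-1/4}q^m$. The density of $W$ is at most $(2\pi)^{-q^m/2}$. A ball of radius $R$ in $\mathbb R^d$ has volume at most $(2\pi eR^2/d)^{d/2}$. So this event has probability at most
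$$
2^b\big(4e\Delta^{-1/4}\big)^{q^m/2}.
$$
This tends to zero if $b\le cp^m\log\kappa_m$ with $c$ small. We may therefore assume $\varrho\le1-\Delta^{-1/4}$.

*Step 2: moving the center gains little.* Put $w=(\bar\theta(Y)-\bar\theta(Y'))/\sigma$. Coverage by $\mathcal C(X')$ means
$$
|u+w|^2\le N+\sqrt{\Delta q},\qquad\psi_{W'}(u+w)\ge\Delta-\sqrt\Delta .
$$
Outside a negligible event, $|u\cdot w|\le q^{1/4}|w|$. The first inequality and (3.10) then force $|w|^2\le C\sqrt{\Delta q}$.

For such $w$, the quantity $w\cdot\nabla\psi_{W'}(u)$ is a sum of $m$ terms $q^{-m/2}W'[u_1,\dots,w_j,\dots,u_m]$. Each term is linear in some block $u_i$ with $i\ne j$. Condition on $(Y,W,V)$ and on the other blocks, with squared norms at most $2q$. Under $\mathbb P_0$ the term is then centered Gaussian with variance at most $C|w|^2/q\le C\sqrt{\Delta/q}$. So it is at most $\sqrt\Delta$ outside a negligible event.

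By (3.8), the second-order Taylor remainder is at most $C|w|^2/\sqrt q\le C\sqrt\Delta$. Outside negligible events, coverage thus implies
$$
\psi_{W'}(u)\ge\Delta-C\sqrt\Delta. \tag{3.11}
$$

*Step 3: the event (3.11) is unlikely.* Let $A=\Delta W+W'$. Then $\|A\|\le C\Delta\sqrt q$. For $1\le j\le m$ define
$$
g_j=q^{-m/2}\big|A[\cdot,\dots,\cdot,u_{j+1},\dots,u_m]\big|,
$$
with the first $j$ arguments left free. Admissibility gives $g_m^2\le\Delta^2+2\Delta\varrho+3$.

Work under $\mathbb P_0$. For $j\ge2$, condition on $(Y,W,V)$ and on blocks $u_{j+1},\dots,u_m$ of squared norm at most $2q$. Then $g_{j-1}$ is a function of $u_j$ with second moment $g_j^2$. A tensor of order $j-1$ has Euclidean norm at most $q^{(j-2)/2}$ times its multilinear norm. So the Lipschitz constant of this function is at most
$$
q^{-m/2}\,q^{(j-2)/2}\,(2q)^{(m-j)/2}\,\|A\|\le C\Delta/\sqrt q .
$$
By Gaussian concentration, $g_{j-1}\le g_j+1/(m\Delta)$ except with probability $e^{-cq/\Delta^4}$. Hence, outside a negligible event,
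$$
g_1^2\le\Delta^2+2\Delta\varrho+C\le\Delta^2+2\Delta-2\Delta^{3/4}+C. \tag{3.12}
$$

When (3.10) and (3.11) hold, (3.7) gives
$$
\Lambda\le\exp\big\{\psi_A(u)-\Delta^2/2-\Delta+C\sqrt\Delta\big\}.
$$
The event (3.12) does not involve $u_1$. Given all other variables, $\psi_A(u)$ has law $\mathcal N(0,g_1^2)$ under $\mathbb P_0$. Integrating over $u_1$ first, we find that the $\mathbb P_1$-probability that (3.10), (3.11) and (3.12) all hold is at most
$$
\exp\big\{-\Delta^{3/4}+C\sqrt\Delta\big\}\to0 .
$$
Theorem 2.3 now follows from (3.6). $\square$

*Proof of Corollary 2.4.* The upper bound follows from Theorem 2.1, because $\varepsilon_k\to0$. For $k\ge2$, apply Theorem 2.3 with $m=k$ and note that $\log\kappa_k\asymp\log n$.

For $k=1$, take the model $\mathcal N(\theta,I)$ with the uniform prior on $\Theta$. Let $\mathcal C(X)$ be the ball of radius $2\sqrt{p/n}$ about the sample mean. Its coverage tends to one. A reconstruction from $b$ bits has coverage at most $2^b(2\sqrt{p/n})^p$. By (3.6), $b\ge cp\log n$ is necessary. $\square$

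### 3.7 Proof of Theorem 2.5

*Upper bound.* We may assume $\bar p^2\le cn$. It suffices to check $(\mathcal L)$ and the conclusions of Proposition 3.1 for $k=1$.

In each model, $\ell_i(t)$ is a function of $x_i\cdot t$ with bounded second and third derivatives. Its first derivative is at most $C(1+|y_i|+|x_i\cdot t|)$ in absolute value. Its second derivative is negative, and is bounded away from zero on bounded intervals. The last property gives $(\mathcal L)$. The argument for $M_2$ in Proposition 3.1 uses only second moments and applies unchanged.

The sub-exponential case of Lemma A.1 gives (3.1) and the first part of (3.2). Chevet's inequality and Gaussian concentration (Vershynin, 2018) give
$$
\sup_{|u|=1}\Big(\sum_i(x_i\cdot u)^4\Big)^{1/4}\le C\big(n^{1/4}+\sqrt{\bar p}\big)\le Cn^{1/4}
$$
with probability at least $1-e^{-4\bar p}$. In the linear model, include the errors as one more coordinate of $x_i$. Hölder's inequality then gives (3.3) and the rest of (3.2).

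*Lower bound.* Use the prior $\mathcal N(0,I/n)$ and put $H=\sum_ix_ix_i^\top$. The posterior is $\mathcal N(\mu,(nI+H)^{-1})$ for some $\mu=\mu(X)$. Let $B$ be the traceless part of $H/\sqrt{np}$. Standard Wishart estimates give $\|B\|\le3$ with probability tending to one, $\operatorname{tr}B^2=p(1+o_P(1))$, and, in operator norm,
$$
2n(nI+H)^{-1}=I-\tfrac12\sqrt{p/n}\,B+O_P(p/n).
$$

For a symmetric traceless $B'$ with $\|B'\|\le3$, define $Q_{B'}(v)=2n\,v^\top(I+B'/6)v$. Uniformly in $B'$, the variable $Q_{B'}(\theta-\mu)$ has posterior variance $O(p)$ and posterior mean
$$
p-\tfrac1{12}\sqrt{p/n}\,\operatorname{tr}(BB')+O_P(p^2/n).
$$
Both $\sqrt p$ and $p^2/n$ are $o(p^{3/2}/\sqrt n)$. Take
$$
\mathcal C(X)=\big\{t:\ Q_B(t-\mu)\le p-p^{3/2}/(24\sqrt n)\big\}
$$
if $\|B\|\le3$, and the empty set otherwise. Its coverage tends to one.

Let $B'$ be computed from $X'$. Given $X$, the reconstruction is independent of $\theta$. By Anderson's inequality, moving the center of $\mathcal C(X')$ to $\mu$ can only raise its posterior probability. So its coverage is at most $o(1)+\mathbb P(\mathcal E)$, where
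$$
\mathcal E=\{\|B'\|\le3,\ \operatorname{tr}(BB')\ge p/4\}.
$$
For fixed $B'$, Bernstein's inequality for $\sum_ix_i^\top B'x_i$ bounds the probability of $\mathcal E$ by $e^{-cp^2}$. The data processing inequality then gives
$$
\mathbb P(\mathcal E)\le\frac{I(H;S)+\log2}{cp^2},
$$
where $I$ denotes mutual information. This tends to zero if $S$ has length $o(p^2)$.

The MLE equals the least squares estimator $S$ with probability tending to one. Given $H$, the law of that estimator is $\mathcal N(0,I/n+H^{-1})$. Comparison with $\mathcal N(0,I/n)$ gives
$$
I(H;S)\le\frac n2\,\mathbb E\operatorname{tr}H^{-1}=\frac{np}{2(n-p-1)}=o(p^2).
$$
Both claims follow from (3.6). $\square$

## Appendix A. An entropy bound

The next lemma is standard chaining. In Section 3.1 it is applied with the direction $u$ as a second index, as in the bound for vector processes of Spokoiny (2013, Appendix).

**Lemma A.1.** *Let $f_s(\cdot)$ depend continuously on $s$, which ranges over a compact subset of $\mathbb R^{2p}$ of diameter at most 6. Suppose that some $f_{s_0}$ vanishes and that $\|f_s(X_1)-f_{s'}(X_1)\|_{\psi_2}\le|s-s'|$. Then, for $x\ge p$, with probability at least $1-e^{-x}$,*
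$$
\sup_s\Big|\sum_i\big(f_s(X_i)-\mathbb Ef_s(X_i)\big)\Big|\le C(\sqrt{nx}+x),\qquad\sup_s\sum_if_s(X_i)^2\le C(n+x).
$$
*The first bound also holds if the sub-Gaussian norm $\psi_2$ is replaced by the sub-exponential norm $\psi_1$.*

*Proof.* Take $2^{-j}$-nets with at most $e^{Cp(j+1)}$ points, and write $f_s$ as the sum of its increments along these nets. An increment $f$ at level $j$ has norm at most $C2^{-j}$. Put $x_j=C'(j+1)x$ with $C'$ large. Bernstein's inequality, applied to $f$ and in the sub-Gaussian case to $f^2$, gives
$$
\Big|\sum_i(f(X_i)-\mathbb Ef)\Big|\le C2^{-j}(\sqrt{nx_j}+x_j),\qquad\Big(\sum_if(X_i)^2\Big)^{1/2}\le C2^{-j}\sqrt{n+x_j},
$$
except with probability $e^{-x_j}$. Take a union bound over all increments and sum over $j$. $\square$

## Appendix B. Two facts about the normal law

The first fact is a known extension of the inequality of Anderson (1955).

**Lemma B.1.** *Let $D$ be a convex set invariant under a finite group of orthogonal maps whose only common fixed point is $0$. Then $\gamma(D+w)\le\gamma(D)$ for all $w$.*

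*Proof.* The function $w\mapsto\gamma(D+w)$ is log-concave by Prékopa (1973), and it is invariant under the group. The average of the orbit of $w$ is $0$. $\square$

The second is a finite-dimensional case of the change of variables studied by Ramer (1974).

**Lemma B.2.** *Let $G$ be standard normal. Let $E$ be a $\frac12$-Lipschitz map with $|E|\le a$ and $\|\nabla E\|_{HS}\le a$ almost everywhere. Then the laws of $G+E(G)$ and $G$ are within $a$ in total variation.*

*Proof.* The map $I+E$ is a bi-Lipschitz bijection. Change of variables and Gaussian integration by parts show that the Kullback–Leibler divergence between the two laws equals
$$
\mathbb E\big[|E|^2/2+\operatorname{tr}\nabla E-\log\det(I+\nabla E)\big].
$$
For $\|A\|\le1/2$, the power series of the logarithm gives $|\operatorname{tr}A-\log\det(I+A)|\le\|A\|_{HS}^2$. The divergence is thus at most $3a^2/2$, and Pinsker's inequality applies. $\square$
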